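\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newenvironment{proof}{\noindent{\bf Proof:} }{\hspace*{\fill}$\Box$\vspace{2mm}}

\newcommand{\F}{\mathcal{F}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\NCC}{\textsc{Connectors}}

\title{\LARGE\bf A Dichotomy for Non-crossing Connectors\\ in Convex Regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
 Given regions $R_1,\ldots,R_n$ in the plane and finite sets $P_i\subset R_i$, non-crossing connectors are pairwise disjoint curves $\gamma_i$ with $P_i\subset\gamma_i\subset R_i$. Kratochv\'{\i}l and Ueckerdt showed that their existence is easy to decide for homothets of one convex shape and for axis-aligned rectangles, and asked about other shapes.

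 We prove a dichotomy for all families of semialgebraic convex shapes, except families of polygons with finitely many side directions in total. If the regions are homothets of members of such a family, then connectors always exist when all members are homothetic, and in every other case the problem is NP-hard, even with two points per region. For polygons with prescribed outer normals, the problem is polynomial for four normals and NP-hard for seven or more. We also show that connectors in Euclidean disks may need exponentially many bends, and we disprove a Helly-type conjecture of Silveira, Speckmann and Verbeek on connecting pairs of vertical segments.
\end{abstract}

\section{Introduction}

Finitely many disjoint point sets in the plane can always be joined by disjoint curves, one for each set. This may become impossible once every curve is confined to a region of its own. Kratochv\'{\i}l and Ueckerdt~\cite{KU} call such curves \emph{non-crossing connectors}. They found that the shape of the regions matters a great deal: for disks the connectors always exist, for axis-aligned rectangles it suffices to inspect pairs of regions, and for arbitrary convex polygons the problem is NP-complete.

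In this paper we ask which convex shapes make the problem tractable. It turns out that hardly any do. As soon as homothets of two different shapes are allowed, and the shapes are not both polygons, the problem is NP-hard. This holds however closely the two shapes resemble each other.

\medskip
\noindent
\textbf{Related work.} The existence theorem of~\cite{KU} holds for all collections of pseudo-disks, and hence for homothets of a single convex shape. The hardness proof of~\cite{KU} lays out a planar formula with purpose-built polygons of up to eight corners. That paper asks about ellipses, about isosceles triangles with horizontal bases, and about regions that are the convex hulls of their points. It also asks for polynomial-time algorithms that construct the connectors, and whether pairs of vertical segments can be connected within their convex hulls. Silveira, Speckmann and Verbeek~\cite{SSV} studied the last question. They gave polynomial-time algorithms for $x$-monotone curves and for a restricted class of instances, and conjectured that every unsolvable instance contains an unsolvable one of bounded size. Other plane structures in pseudo-disks and non-piercing regions are constructed in~\cite{KP,RR}.

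Our proofs describe pseudo-disks by a forbidden alternating pattern. This idea is not new. Ackerman, Keszegh and P\'alv\"olgyi~\cite{AKP} showed that pseudo-disks with a common point define exactly the $ABAB$-free hypergraphs, and Dobbins, Holmsen and Hubard~\cite{DHH} study non-crossing convex bodies through their support functions. Recognizing $ABAB$-free hypergraphs is NP-complete~\cite{DKPS}. There the task is to order many coordinates, whereas we have seven coordinates in a fixed order and must choose the entries.

\medskip
\noindent
\textbf{Our results.} The main result is the dichotomy of Section~\ref{sec:hard}. Let $\F$ be a family of convex shapes that together have infinitely many normal directions, and let the regions be homothets of members of $\F$. Then the problem is NP-hard unless all members of $\F$ are homothetic. In particular, disks are the only tractable shape if rotations are allowed, and rectangles are the only tractable shape if the two axes may be scaled independently (assuming $\mathrm{P}\neq\mathrm{NP}$). This settles the cases of ellipses and isosceles triangles. The reduction uses no planar layout. All its regions share a point, and the instance is encoded along ten rays from that point.

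The dichotomy leaves out polygons with finitely many normals in total, and for these our classification is partial. Four normals are tractable (Section~\ref{sec:quad}), and the family of all polygons with seven or more prescribed normals is NP-hard (Section~\ref{sec:hard}).

In Section~\ref{sec:disks} we show that connectors in $n$ disks may need $2^{\Omega(n)}$ bends, so no polynomial-time algorithm can output them as polylines. In Section~\ref{sec:quad} we also disprove the conjecture of~\cite{SSV}. Section~\ref{sec:problem} contains the definitions and the topological lemma on which these results rest.

\section{Connectors and alternation}\label{sec:problem}

A \emph{shape} is a compact convex set with non-empty interior that is semialgebraic over $\mathbb{Q}$, i.e., given by a Boolean combination of polynomial inequalities with rational coefficients. Apart from finitely many points, its boundary consists of finitely many segments and analytic arcs of positive curvature. A boundary point is \emph{smooth} if it has a unique supporting line, and a \emph{corner} otherwise. A \emph{normal} of a shape is its outer unit normal at a smooth point. For a family $\F$ of shapes, $N(\F)$ denotes the set of all normals of its members. So $N(\F)$ is finite exactly if $\F$ consists of polygons with finitely many side directions in total.

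A \emph{homothet} of $K$ is a set $\lambda K+t$ with $\lambda>0$. The points of the sets $P_i$ are called \emph{terminals}. An instance is in \emph{general position} if any two boundaries meet in finitely many points, all of which are crossings, and no terminal lies on a boundary.

\medskip
\noindent
$\NCC(\F)$

\noindent
\textbf{Given:} Regions $R_i=\lambda_iK_i+t_i$ with $K_i\in\F$ and rational $\lambda_i,t_i$, and pairwise disjoint non-empty finite sets $P_i\subset R_i$ of rational points ($i=1,\ldots,n$), in general position.

\noindent
\textbf{Question:} Do pairwise disjoint curves $\gamma_i$ with $P_i\subset\gamma_i\subset R_i$ exist?

\medskip
Regions bounded by simple closed curves are \emph{pseudo-disks} if any two boundaries are disjoint or meet in exactly two points, where they cross. Homothets of one shape in general position are well known to be pseudo-disks.

\begin{theorem}[Kratochv\'{\i}l and Ueckerdt~\cite{KU}]\label{thm:KU}
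 Pseudo-disks $R_1,\ldots,R_n$ have non-crossing connectors for every choice of pairwise disjoint finite sets $P_i\subset R_i$.
\end{theorem}

We also use the following standard consequence of the Jordan curve theorem.
\begin{itemize}
 \item[(J)] Let four rays have distinct directions, listed in cyclic order. Then every path-connected set containing the first and third ray meets every path-connected set containing the second and fourth.
\end{itemize}

\begin{definition}
 Two real functions $g,g'$ on a cyclically ordered set \emph{alternate} if there are $s_1,s_2,s_3,s_4$ in this cyclic order such that $g>g'$ at $s_1,s_3$ and $g<g'$ at $s_2,s_4$.
\end{definition}

The \emph{support function} of a curve $\gamma$ maps a direction $u$ to $\max_{x\in\gamma}u\cdot x$. Given finitely many rays from a point $o$, the \emph{reach} of $\gamma$ maps each ray to the largest distance from $o$ of a point of $\gamma$ on that ray, or to $0$ if there is no such point.

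\begin{lemma}\label{lem:alt}
 If two curves are disjoint, then neither their support functions nor their reaches alternate.
\end{lemma}
\begin{proof}
 Suppose they alternate at $s_1,\ldots,s_4$. For each $s_k$ take a point at which the larger value is attained, and attach to it the ray with direction $s_k$. For support functions these are outer normal rays of the convex hull of the two curves. Such rays meet the hull only in their starting points, and are disjoint if their starting points differ. For reaches they are subrays of four different rays from $o$, and they avoid $o$ and the other curve. In both cases the two extended curves are disjoint, contradicting (J).
\end{proof}

As a first application we settle the case of convex hulls whose boundaries cross properly.

\begin{proposition}
 Let the sets $R_i=\conv(P_i)$ be polygons whose boundaries pairwise meet in finitely many points, all of them crossings. Then non-crossing connectors exist if and only if the $R_i$ are pseudo-disks.
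\end{proposition}
\begin{proof}
 One direction is Theorem~\ref{thm:KU}. If $\partial R_i$ and $\partial R_j$ cross at least four times, then $\partial(R_i\cup R_j)$ consists of at least four arcs, taken from the two boundaries in turn. Each arc lies outside the other polygon but has both ends on it. Hence it is not straight, and it contains a terminal other than its ends. The rays from a common interior point through such terminals on four consecutive arcs contradict Lemma~\ref{lem:alt}.
\end{proof}

\section{Disks}\label{sec:disks}

Connectors in disks always exist, but they can be very complicated. The doubling argument below is in the spirit of the exponential string representations of Kratochv\'{\i}l and Matou\v{s}ek~\cite{KM}.

\begin{theorem}\label{thm:disks}
 For every $n\geq2$ there are disks $D_0,\ldots,D_n$ with two terminals each, all given by rational numbers of $\mathcal{O}(n)$ bits, such that in every collection of polygonal non-crossing connectors the curve $\gamma_n$ has at least $2^{n-2}$ segments.
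\end{theorem}
\begin{proof}
 Parametrize directions by $u(t)=(1-t^2,2t)/(1+t^2)$. If $A+C>0$, then $u(t)\mapsto(At^2+Bt+C)/(1+t^2)$ is the support function of the disk with center $\frac12(C-A,B)$ and radius $\frac12(A+C)$. Let $D_i$ be the disk that belongs to the quadratic
 \[
  f_i(t)=1+t^2+\sum_{k=1}^{i}16^{-k}\Bigl((t-2k+2)^2-\tfrac12\Bigr).
 \]
 Its terminals $a_i$ and $b_i$ are its boundary points with normals $u(2i)$ and $u(2i-3)$. For $j<i$ we have
 \begin{equation}\label{eq:disks}
  f_i(2i)>f_j(2i),\qquad f_i(2i-3)>f_j(2i-3),\qquad f_i(2j)<f_j(2j).
 \end{equation}
 In the first two cases every term of $f_i-f_j$ is positive. In the third case $16^{j+1}(f_i-f_j)(2j)\leq-\frac12+\sum_{m\geq1}4m^2\,16^{-m}<0$. In particular, all terminals are distinct and the disks are pseudo-disks, so connectors exist.

 Fix non-crossing connectors and let $\sigma$ be the segment $a_0a_1$. We claim that for $j<i-1$, every subsegment of $\sigma$ that joins $\gamma_j$ to $\gamma_{i-1}$ meets $\gamma_i$. Extend $\gamma_i$ by the normal rays of $D_i$ at $a_i$ and $b_i$. By~\eqref{eq:disks} these rays miss $\conv(D_0\cup D_1)$, and hence $\sigma$. For $k<i$ extend $\gamma_k$ by the normal ray of $D_k$ at $a_k$. By~\eqref{eq:disks} all three rays are outer normal rays of $\conv(D_i\cup D_k)$, so the extensions of $\gamma_i$ and $\gamma_k$ are disjoint. Since $2j<2i-3<2i-2<2i$, the claim follows from (J).

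 The sequence $a_0,a_1$ has one consecutive pair. Suppose that we have a sequence of points along $\sigma$ in which every consecutive pair has one point on $\gamma_{i-1}$ and the other on an earlier connector. By the claim we can insert a point of $\gamma_i$ into every such pair. This doubles the number of pairs and gives the same property for $\gamma_i$. In the end we have $2^{n-2}$ points of $\gamma_n$ on $\sigma$, any two of which are separated by a point of another connector. No two of them lie on the same segment of $\gamma_n$.
\end{proof}

\section{Quadrilaterals}\label{sec:quad}

We first extend the result of~\cite{KU} on rectangles to any four normals. Let $N(\F)\subset\{\nu_1,\ldots,\nu_4\}$, listed in cyclic order, and put
\[
 l_i(s)=\max_{x\in P_i}\nu_s\cdot x,\qquad u_i(s)=\max_{x\in R_i}\nu_s\cdot x .
\]
Moving a terminal within a small disk that meets no boundary does not change the answer. So we may assume that $l_i(s)\neq u_j(s)$ for all $i,j,s$.

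\begin{theorem}\label{thm:four}
 In this situation non-crossing connectors exist if and only if there is no pair $i,j$ with $l_i(s)>u_j(s)$ for $s=1,3$ and $l_j(s)>u_i(s)$ for $s=2,4$. Hence $\NCC(\F)$ is polynomial if $|N(\F)|\leq4$.
\end{theorem}
\begin{proof}
 The condition is necessary by Lemma~\ref{lem:alt}. Assume that it holds. We first find vectors $g_i\in\mathbb{R}^4$ with $l_i<g_i<u_i$ in all coordinates, no two of which alternate.

 Negate the second and fourth coordinate. Then two vectors alternate exactly if one exceeds the other in all coordinates. The range of $g_i$ becomes a box with lowest corner $m_i$ and highest corner $M_i$. By assumption, every $M_j$ exceeds every $m_i$ in some coordinate. As in McShane's extension formula~\cite{McS}, define
 \[
  \Phi(z)=\min_i\Bigl(\max_s\,(z-m_i)_s+\varepsilon\sum_s(z-m_i)_s\Bigr).
 \]
 For small $\varepsilon,\delta>0$ we have $\Phi(m_j)\leq0<\delta<\Phi(M_j)$ for all $j$. So the interior of each box contains a segment on which $\Phi$ passes the value $\delta$, and these segments can be chosen pairwise disjoint. This gives distinct points with $\Phi=\delta$, one in each box. If $z\geq z'$ coordinatewise and $z\neq z'$, then $\Phi(z)>\Phi(z')$. Hence each of our points is smaller than each other one in some coordinate. This survives small perturbations, so we obtain the desired vectors $g_i$ and may take them generic.

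 Let $Q_i=\{x : \nu_s\cdot x\leq g_i(s)\text{ for all }s\}$. Then $P_i\subset Q_i\subset R_i$, and the boundaries of the $Q_i$ meet in crossings only. Consider $i\neq j$. After possibly exchanging them, $g_i(s)>g_j(s)$ holds for at most two indices $s$, and if for two, then they are consecutive. The set $\partial Q_i\setminus Q_j$ is the union of the sets $\{x\in\partial Q_i:\nu_s\cdot x>g_j(s)\}$ for these $s$. Each of them is empty, or is connected and contains all points of $Q_i$ that are extreme in direction $\nu_s$. Two consecutive normals have a common extreme point on $Q_i$. Thus $\partial Q_i\setminus Q_j$ is connected, the $Q_i$ are pseudo-disks, and Theorem~\ref{thm:KU} applies.
\end{proof}

A \emph{tube} is the convex hull of two vertical segments, and a \emph{path} for it is a curve in the tube that joins the two segments. A set of tubes is \emph{solvable} if it has pairwise disjoint paths. Silveira, Speckmann and Verbeek~\cite{SSV} conjectured that there is a constant $C$ such that every unsolvable set of tubes has an unsolvable subset of size at most $C$. In contrast to Theorem~\ref{thm:four}, this is false.

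\begin{theorem}\label{thm:tubes}
 For every odd $n\geq3$ there is an unsolvable set of $n+1$ tubes all of whose proper subsets are solvable.
\end{theorem}
\begin{proof}
 Let $W=100n$ and $\Lambda_k(x)=W-k-|x|$. For $k=1,\ldots,n+1$ we choose two points $p_k,q_k$ on the graph of $\Lambda_k$. The tube $T_k$ has bottom side $p_kq_k$, and its top side lies on the line given in the table.
 \[
  \begin{array}{c|c|c|c}
   & p_k & q_k & \text{top line}\\ \hline
   k\text{ odd} & (-W+4k-8,\ 3k-8) & (W-4k,\ 3k) & y-x=W-k+\frac12\\
   k\text{ even} & (-W+4k,\ 3k) & (W-4k+8,\ 3k-8) & y+x=W-k+\frac12
  \end{array}
 \]
 There are two exceptions: the top line of $T_1$ is $y=W/2$, and $p_{n+1}=(0,W-n-1)$.

 Suppose that there are disjoint paths, with support functions $h_k$. Let $k\leq n$ be odd. Comparing $x$-ranges shows that $h_k>h_{k+1}$ in direction $(-1,0)$ and $h_k<h_{k+1}$ in direction $(1,0)$. The right side of $T_k$ satisfies $x+y\geq W-k$, while $T_{k+1}$ satisfies $x+y\leq W-k-\frac12$. So $h_k>h_{k+1}$ in direction $(1,1)$. Lemma~\ref{lem:alt} now gives $h_k\geq h_{k+1}$ in direction $(0,1)$. For even $k$ the mirrored argument gives the same inequality. Hence the first path rises at least as high as $p_{n+1}$, which is impossible inside $T_1$.

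 Now remove $T_m$. For even $m$ let $\ell$ be the affine function with $\ell(-W)=3m-\frac{11}2$ and $\ell(W)=3m-\frac52$. For odd $m$ exchange these two values. By the table, $p_k$ is at least $\frac12$ lower than $\ell(-W)$ if $k<m$, and at least $\frac12$ higher if $k>m$. The same holds for $q_k$ and $\ell(W)$. Within distance $8n$ of $\pm W$ the function $\ell$ changes by less than $\frac14$. So $p_k$ and $q_k$ lie below the graph of $\ell-\frac14$ if $k<m$, and above the graph of $\ell$ if $k>m$. The latter is also true for the exceptional point $p_{n+1}$.

 Join $p_k$ to $q_k$ along the graph of $\Lambda_k$ if $k>m$, and along the graph of $\min(\Lambda_k,\ell-\frac{k}{4n})$ if $k<m$. These functions are concave and stay below the top lines, so each path lies in its tube. The paths with $k>m$ lie above $\ell$ and the others lie below $\ell$. Within each group the functions strictly decrease with $k$. Thus the paths are disjoint.
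\end{proof}

\section{NP-Hardness}\label{sec:hard}

We now prove the dichotomy, together with its counterpart for polygons with prescribed normals.

\begin{theorem}\label{thm:main}
 Let $\F$ be a family of shapes such that $N(\F)$ is infinite. If all members of $\F$ are homothetic, then every instance of $\NCC(\F)$ has a solution. Otherwise $\NCC(\F)$ is NP-hard, even if all regions have a common point and $|P_i|=2$ for all $i$.
\end{theorem}

\begin{theorem}\label{thm:seven}
 Let the shape $K$ be a polygon with rational vertices and at least seven sides, and let $\F$ consist of all shapes with the same normals as $K$. Then $\NCC(\F)$ is NP-hard.
\end{theorem}

We reduce from $2$-colorability of $3$-uniform hypergraphs, which is NP-complete~\cite{Lov}. First we show that it is hard to pick non-alternating vectors from given boxes in $\mathbb{R}^7$. Then we replace the boxes by conditions with only two lower and two upper bounds. Finally, lower bounds become terminals on a system of rays, and upper bounds become the points where the rays leave the regions. Only this last step depends on $\F$.

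We call the cyclically ordered coordinates of our vectors \emph{legs}. A collection of vectors is \emph{admissible} if no two of them alternate. It is \emph{strictly admissible} if, in addition, no two of them agree on any leg.

\medskip
\noindent
\textbf{Boxes.} In the next lemma the legs are $0,1,\ldots,6$.

\begin{lemma}\label{lem:boxes}
 From a $3$-uniform hypergraph $\mathcal{H}$ one can compute in polynomial time a collection of boxes in $\mathbb{R}^7$, with integer bounds of polynomial magnitude and each with a single value on leg $0$, such that the following holds.
 \begin{enumerate}[label=\textbf{\alph*)}]
  \item If $\mathcal{H}$ is $2$-colorable, then there are strictly admissible integer vectors, one in each box.
  \item If there are admissible vectors, one within distance $\frac13$ of each box in the maximum norm, then $\mathcal{H}$ is $2$-colorable.
 \end{enumerate}
\end{lemma}
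\begin{proof}
 We begin by rephrasing the coloring problem. Let the vertices be integers and number the edges $1,\ldots,M$. For the $m$-th edge $\{x<y<z\}$ and each $\mu\in\{m,-m\}$ define three \emph{cells} in $\mathbb{Z}^3$,
 \[
  (x,\ 2\mu,\ -2\mu),\qquad(y,\ 2\mu,\ -2\mu-1),\qquad(z,\ 2\mu-1,\ -2\mu),
 \]
 called the $x$-, $y$- and $z$-cell of $\mu$. For $s\in\{1,2,3\}$, an \emph{$s$-block} is a maximal set of cells with the same $s$-th coordinate. Two cells share at most one block. Within each block we call every cell \emph{early} or \emph{late}.
 \begin{itemize}
  \item In a $1$-block, the cells with $\mu<0$ are early and those with $\mu>0$ are late.
  \item In the $2$-block with coordinate $2\mu$, the $y$-cell is early and the $x$-cell is late.
  \item In the $3$-block with coordinate $-2\mu$, the $x$-cell is early and the $z$-cell is late.
  \item Every other block is called \emph{closed}. It has a single cell, which is early.
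 \end{itemize}
 If $\tau$ is early and $\tau'$ is late in the same $s$-block, then, with indices modulo $3$,
 \begin{equation}\label{eq:late}
  \tau'_{s+1}>\tau_{s+1}\qquad\text{and}\qquad\tau'_{s+2}<\tau_{s+2}.
 \end{equation}

 An \emph{assignment} gives each block either to all its early cells or to all its late cells. A closed block must be given to its late cells, that is, to nobody. The assignment is \emph{valid} if every cell receives at least one block. Apart from their $1$-blocks, the three cells of $\mu$ have two non-closed blocks. These can serve any two of the three cells, but not all three. So an assignment of the $1$-blocks extends to a valid assignment exactly if for every $\mu$ some cell of $\mu$ receives its $1$-block. This says that every edge has a vertex whose block goes to the early cells and a vertex whose block goes to the late cells. Hence a valid assignment exists if and only if $\mathcal{H}$ is $2$-colorable.

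 Every cell $\tau$ gets two boxes $X_\tau$ and $Y_\tau$. We denote a box and the vector chosen for it by the same letter. On leg $0$ the boxes get distinct integer values, ordered lexicographically by $(\tau_3,\tau_1)$ and with $X_\tau$ directly below $Y_\tau$.

 The legs $2s-1$ and $2s$ encode the $s$-blocks. Put $(U^s_\tau,D^s_\tau)=(Y_\tau,X_\tau)$ for $s=1,3$ and $(U^s_\tau,D^s_\tau)=(X_\tau,Y_\tau)$ for $s=2$. The intention is that $U^s_\tau$ lies above $D^s_\tau$ on these two legs if $\tau$ receives its $s$-block. If $\tau$ is early in this block, we call $U^s_\tau$ its \emph{mover} and $D^s_\tau$ its \emph{marker}. If $\tau$ is late, the two names are exchanged. Let $w=6M$ be the number of cells. Number the cells of the block by $r=1,2,\ldots$, early cells first, and put $\beta=3w\tau_s$. On the legs $2s-1$ and $2s$ all boxes of the block get the interval $[\beta+1,\beta+3w]$, with three exceptions.
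 \begin{itemize}
  \item On leg $2s-1$ the $r$-th mover gets the single value $\beta+w+r$.
  \item On leg $2s$ the $r$-th marker gets the single value $\beta+2w+1-r$.
  \item On leg $2s$ the mover of a closed block gets the interval $[\beta+1,\beta+w]$.
 \end{itemize}

 To prove \textbf{a)}, take a valid assignment and choose the values that are not yet fixed as follows.
 \[
  \begin{array}{l|c|c}
   & r\text{-th marker on leg }2s-1 & r\text{-th mover on leg }2s\\ \hline
   \text{block given to its early cells} & \beta+w+1-r & \beta+2w+r\\
   \text{block given to its late cells} & \beta+3w+1-r & \beta+r
  \end{array}
 \]
 On both legs the movers increase with $r$ and the markers decrease with $r$. All movers of the block lie above all its markers in the first case, and below them in the second. So there are no ties, and the difference of any two vectors has the same sign $\sigma_s$ on the legs $2s-1$ and $2s$. Moreover, $U^s_\tau$ lies above $D^s_\tau$ exactly if $\tau$ receives its $s$-block.

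 Consider two vectors from different cells. Their difference has sign $\sigma_3$ on leg $0$ if the cells lie in different $3$-blocks. Otherwise they lie in different $1$-blocks, and the sign is $\sigma_1$. In both cases the legs split into three arcs of constant sign, so the vectors do not alternate. The difference $X_\tau-Y_\tau$ is negative on leg $0$. So these two vectors alternate only if $(\sigma_1,\sigma_2,\sigma_3)=(+,-,+)$, which would mean that $\tau$ receives no block.

 To prove \textbf{b)}, note that disjoint intervals with integer ends stay disjoint when enlarged by $\frac13$. We have $X_\tau<Y_\tau$ on leg $0$, and these vectors do not alternate on the legs $0,2,4,6$. So $U^s_\tau\geq D^s_\tau$ on leg $2s$ for some $s$, and we say that $\tau$ \emph{claims} its $s$-block. The third exception above ensures that no closed block is claimed.

 Suppose that an early cell $\tau$ and a late cell $\tau'$ claim the same $s$-block. The difference $D^s_{\tau'}-U^s_\tau$ of their movers is positive on leg $2s-1$. By~\eqref{eq:late} it is positive on the legs of coordinate $s+1$ and negative on those of coordinate $s+2$. As the two vectors do not alternate, it is non-negative on leg $2s$. On that leg we obtain
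 \[
  U^s_\tau\ \geq\ D^s_\tau\ >\ U^s_{\tau'}\ \geq\ D^s_{\tau'}\ \geq\ U^s_\tau ,
 \]
 where the strict inequality compares the two markers. This is impossible. Hence all claims can be granted, and we have a valid assignment.
\end{proof}

\medskip
\noindent
\textbf{Requests.} A homothet has only three parameters, so it cannot express seven independent upper bounds. We therefore split leg $0$ into four legs and use the cyclic order
\[
 a,\ b,\ c,\ e,\ 1,\ 2,\ 3,\ 4,\ 5,\ 6 .
\]
The \emph{cap pairs} are $\{a,c\}$ and the seven pairs $\{b,j\}$ with $j\in\{e,1,\ldots,6\}$. A \emph{request} consists of integer upper bounds on the two legs of a cap pair, and integer lower bounds on two other legs. A vector \emph{nearly meets} a request if it violates no bound by more than $\frac14$.

\begin{lemma}\label{lem:requests}
 From $\mathcal{H}$ one can compute in polynomial time a collection of requests with bounds of polynomial magnitude such that the following holds.
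 \begin{enumerate}[label=\textbf{\alph*)}]
  \item If $\mathcal{H}$ is 2-colorable, then there are strictly admissible vectors of polynomial magnitude, one meeting each request.
  \item If there are admissible vectors, one nearly meeting each request, then $\mathcal{H}$ is 2-colorable.
 \end{enumerate}
\end{lemma}
\begin{proof}
 Scale the boxes of Lemma~\ref{lem:boxes} by $100$. Consider a scaled box with value $v$ on leg $0$ and interval $[l_j,u_j]$ on leg $j$. We replace it by the following $16$ requests, numbered $k=0,\ldots,15$, where $j$ ranges over $1,\ldots,6$. The last column defines a vector $\sigma_k\in\{-1,+1\}^{10}$.
 \[
  \begin{array}{c|ll|ll|l}
   k & \multicolumn{2}{c|}{\text{lower bounds}} & \multicolumn{2}{c|}{\text{upper bounds}} & \sigma_k\\ \hline
   0   & b:\ v   & e:\ v     & a:\ v   & c:\ v     & \text{arbitrary}\\
   1   & a:\ v-1 & c:\ v+1   & b:\ v-1 & e:\ v-1   & +1\text{ only on }c\\
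   2   & a:\ v+2 & c:\ v-2   & b:\ v-2 & e:\ v-2   & +1\text{ only on }a\\
   3   & a:\ v+3 & c:\ v+3   & b:\ v+3 & e:\ v-3   & -1\text{ only on }e\\
   3+j & a:\ v+k & c:\ v+k   & b:\ v-k & j:\ u_j+k & -1\text{ only on }b\\
   9+j & b:\ v+k & j:\ l_j-k & a:\ v-k & c:\ v-k   & +1\text{ only on }b
  \end{array}
 \]

 For \textbf{a)}, let $g$ be the scaled vector that Lemma~\ref{lem:boxes} provides for the box, with its value on leg $0$ copied to $a,b,c,e$. Then $g+k\sigma_k$ meets request $k$. For $k>k'$ the difference $k\sigma_k-k'\sigma_{k'}$ has the signs of $\sigma_k$, so these two vectors neither alternate nor tie. The vectors $g$ of different boxes differ by at least $100$ on every leg, so the offsets do not affect any comparison between different boxes.

 For \textbf{b)}, let $Z_k$ be the vector for request $k$. We compare each $Z_k$ with $Z_0$. Three comparisons follow from the bounds, and a fourth then follows because the vectors do not alternate.
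 \begin{itemize}
  \item $Z_1$ is below $Z_0$ on $b,e$ and above it on $c$. Hence $Z_0(a)\geq Z_1(a)>v-2$.
  \item $Z_2$ is below $Z_0$ on $b,e$ and above it on $a$. Hence $Z_0(c)\geq Z_2(c)>v-3$.
  \item $Z_3$ is above $Z_0$ on $a,c$ and below it on $e$. Hence $Z_0(b)\leq Z_3(b)<v+4$.
  \item $Z_{3+j}$ is above $Z_0$ on $a,c$ and below it on $b$. Hence $Z_0(j)\leq Z_{3+j}(j)<u_j+10$.
  \item By the first three items, $Z_{9+j}$ is below $Z_0$ on $a,c$ and above it on $b$. Hence $Z_0(j)\geq Z_{9+j}(j)>l_j-16$.
 \end{itemize}
 Restrict the vectors $Z_0$ to the legs $a,1,\ldots,6$ and divide them by $100$. They are admissible and lie within distance $\frac13$ of the original boxes, so Lemma~\ref{lem:boxes} applies.
\end{proof}

\medskip
\noindent
\textbf{Frames.} A \emph{chord} of a convex set is a segment that has its ends on the boundary and otherwise lies in the interior. We need the following observation.
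\begin{itemize}
 \item[(C)] If $zz'$ is a chord of $C$ and $y,y'$ are close to $z,z'$, then $yy'$ is a chord of a homothet of $C$ that is close to $C$.
\end{itemize}
Indeed, take the chord of $C$ that is parallel to $yy'$ and passes through the midpoint of $zz'$. It depends continuously on its direction. So the homothety that maps it onto $yy'$ tends to the identity as $y\to z$ and $y'\to z'$.

\begin{definition}
 A \emph{frame} for $\F$ consists of a point $o$ and a point $z_s$ for each of the ten legs $s$, such that
 \begin{enumerate}[label=\textbf{\roman*)}]
  \item the rays from $o$ through the points $z_s$ are distinct and appear in the cyclic order of the legs, with angles less than $\pi$ between consecutive rays, and
  \item for each cap pair $\{s,t\}$, some homothet $C_{st}$ of a member of $\F$ has $z_sz_t$ as a chord and contains $o$ and the other eight points in its interior.
 \end{enumerate}
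\end{definition}

\begin{lemma}\label{lem:reduction}
 If $\F$ has a frame, then $\NCC(\F)$ is NP-hard, even if all regions have a common point and $|P_i|=2$ for all $i$.
\end{lemma}
\begin{proof}
 By (C) we may perturb the frame so that its points are rational. The frame is fixed and does not depend on the input. Given $\mathcal{H}$, take the requests of Lemma~\ref{lem:requests}, and let $B$ be an integer of polynomial magnitude that exceeds the absolute value of all their bounds and of all entries of the vectors in part a). The point of \emph{height} $\eta$ on ray $s$ is
 \[
  z_s(\eta)=z_s+\frac{\kappa\eta}{B}(z_s-o).
 \]
 Here $\kappa>0$ is a small rational constant that depends only on the frame. By (C) we can choose it such that, for every cap pair $\{s,t\}$ and all $|\eta|,|\eta'|\leq B$, some homothet close to $C_{st}$ has the chord $z_s(\eta)z_t(\eta')$ and contains a fixed disk around $o$ as well as the points $z_r(2B)$ for $r\neq s,t$.

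 Every request yields one region and two terminals. For a lower bound $\zeta$ on leg $r$ we put a terminal on ray $r$ at a height in $[\zeta-\frac14,\zeta]$, keeping all terminals distinct. For upper bounds $\eta,\eta'$ on the legs $s,t$ we choose a homothet of $C_{st}$ that contains $o$ in its interior, is left by the rays $s$ and $t$ at heights in $(\eta,\eta+\frac14)$ and $(\eta',\eta'+\frac14)$, and contains $z_r(B)$ for all other legs $r$. In particular, it contains its terminals.

 Such a region can be found in polynomial time. The homothet with chord $z_s(\eta+\frac18)z_t(\eta'+\frac18)$ has the required properties. Since it contains a fixed disk around $o$, it keeps them when its three parameters change by at most $\kappa'/B$, for a constant $\kappa'>0$. The parameters that violate general position with respect to one terminal or one earlier region form a semialgebraic null set of bounded complexity, so they lie in the zero set of a non-zero polynomial of bounded degree. Hence a rational grid of polynomial size contains suitable parameters. We find them by trying all grid points, since all conditions to be tested are given by fixed semialgebraic formulas.

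 Suppose that non-crossing connectors exist. Express their reaches on the ten rays as heights. The resulting vectors nearly meet the requests, and they are admissible by Lemma~\ref{lem:alt}. So $\mathcal{H}$ is $2$-colorable.

 Conversely, suppose that $\mathcal{H}$ is $2$-colorable, and take the vectors $g_i$ of Lemma~\ref{lem:requests}~a). Let $S_i$ be the polygon, star-shaped around $o$, whose ten vertices are the points $z_s(g_i(s))$. Then $P_i\subset S_i$, and $S_i\subset R_i$ by convexity. Between two consecutive rays, $\partial S_i$ and $\partial S_j$ cross once if $g_i-g_j$ changes its sign, and are disjoint otherwise. As $g_i$ and $g_j$ do not alternate, there are at most two sign changes. So the $S_i$ are pseudo-disks, and Theorem~\ref{thm:KU} provides the connectors.
\end{proof}

\medskip
\noindent
\textbf{Finding a frame.} All seven points $z_e,z_1,\ldots,z_6$ will lie close to a single point $p$.

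\begin{lemma}\label{lem:needle}
 Let $K,L_1,\ldots,L_7$ be homothets of members of $\F$. Suppose that
 \begin{enumerate}[label=\textbf{\alph*)}]
  \item $z_bp$ is a chord of every $L_j$, and $p$ is a smooth point of every $L_j$, with pairwise distinct normals $\nu_1,\ldots,\nu_7$,
  \item $z_b$ and $p$ lie in the interior of $K$, and
  \item $z_a,z_c\in\partial K$ lie in the interior of every $L_j$, and the segments $z_az_c$ and $z_bp$ cross.
 \end{enumerate}
 Then $\F$ has a frame.
\end{lemma}
\begin{proof}
 Let $o$ be the crossing point and put $q_j=p+\delta\nu_j$ for a small $\delta>0$. Take $z_b$ as the origin. Then $\nu_j\cdot p>0$. The function $\varphi_j(x)=\inf\{\lambda>0:x\in\lambda L_j\}$ is finite and convex near $p$, and it is differentiable at $p$ because $p$ is smooth. Thus
 \[
  \varphi_j(q_i)=1+\delta\,\frac{\nu_i\cdot\nu_j}{\nu_j\cdot p}+o(\delta),
 \]
 and $\varphi_j(q_i)<\varphi_j(q_j)$ for $i\neq j$ and small $\delta$. So the homothet $\varphi_j(q_j)L_j$ has the chord $z_bq_j$ and contains the other points $q_i$ in its interior. It is close to $L_j$, so its interior also contains $o$, $z_a$ and $z_c$. The set $K$ has the chord $z_az_c$ and contains $o$, $z_b$ and all $q_j$ in its interior.

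 The unit vectors $\nu_j$ are distinct and satisfy $\nu_j\cdot p>0$, so their components orthogonal to $p$ are distinct. Hence for small $\delta$ the rays from $o$ through the $q_j$ are distinct and close to the ray through $p$. Naming the $q_j$ as $z_e,z_1,\ldots,z_6$ in their angular order completes the frame.
\end{proof}

\begin{lemma}\label{lem:frame}
 If $N(\F)$ is infinite and $\F$ has two members that are not homothetic, then $\F$ has a frame.
\end{lemma}
\begin{proof}
 It suffices to establish the conditions of Lemma~\ref{lem:needle} with $p\in\partial K$ instead of $p$ in the interior of $K$. Indeed, we can then translate $K$, $z_a$ and $z_c$ by a small positive multiple of $p-z_b$. This makes $p$ an interior point of $K$ and preserves the other conditions.

 \smallskip
 \emph{Case 1: Some $K\in\F$ has a corner $p$ whose normal cone contains seven elements $\nu_1,\ldots,\nu_7$ of $N(\F)$ in its interior.} Let $z_b$ be an interior point of $K$. Then $\nu_j\cdot(z_b-p)<0$ for all $j$. Some member of $\F$ has a smooth point with normal $\nu_j$, and a chord with direction $z_b-p$ starts at this point. Mapping that chord onto $pz_b$ by a homothety gives $L_j$.

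 Choose $z_a,z_c\in\partial K$ close to $p$, one on each side of it. The segment $z_az_c$ crosses $z_bp$ because $p$ is a corner. As $z_a,z_c\to p$, the directions of $z_a-p$ and $z_c-p$ tend to the two tangent directions of $K$ at $p$. These have negative inner product with every $\nu_j$, since $\nu_j$ is interior to the normal cone. As $p$ is a smooth point of $L_j$, both points lie in the interior of every $L_j$ once they are close enough to $p$.

 \smallskip
 \emph{Case 2: There is no such corner.} Let $K,L\in\F$ be non-homothetic. With finitely many exceptions, every direction is either interior to the normal cone of a corner of $K$, or is the normal at a point where $\partial K$ is analytic and has positive curvature. The same holds for $L$. The corners of $K$ and $L$ account for only finitely many elements of the infinite set $N(\F)$. So $K$ and $L$ have points of positive curvature with the same normal. Translate both shapes so that these points coincide in a point $p$.

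 For $\theta\in(0,\pi)$ let $r_K(\theta)$ and $r_L(\theta)$ be the lengths of the chords of $K$ and $L$ that start at $p$ and form the angle $\theta$ with the common tangent. Both for $\theta\to0$ and for $\theta\to\pi$, the quotient $r_K(\theta)/\sin\theta$ tends to the diameter of the osculating circle of $K$ at $p$, and likewise for $L$. So the continuous function $\rho=r_K/r_L$ has the same positive limit at both ends of $(0,\pi)$. It is not constant, since $K$ and $L$ are not homothetic. After possibly exchanging $K$ and $L$, it exceeds this limit somewhere. Hence we can scale $K$ about $p$ such that
 \[
  \rho(\theta_a)<1,\qquad\rho(\theta_b)>1,\qquad\rho(\theta_c)<1\qquad\text{for some }\theta_a<\theta_b<\theta_c .
 \]
 Let $z_a,z_c$ be the far ends of the chords of $K$ with angles $\theta_a,\theta_c$, and let $z_b$ be the far end of the chord of $L$ with angle $\theta_b$. Then $z_b$ is interior to $K$. The segment $z_az_c$ lies in the interior of $L$, and therefore crosses the chord $z_bp$.

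 Finally, choose seven points of $\partial L$ close to $p$. They have distinct normals. For the $j$-th point take the chord of $L$ that starts there and is parallel to $pz_b$, and map it onto $pz_b$ by a homothety. The image $L_j$ of $L$ is close to $L$, so it contains $z_a$ and $z_c$ in its interior.
\end{proof}

\medskip
\noindent
\textbf{Proof of Theorem~\ref{thm:main}:} If all members of $\F$ are homothetic, then the regions are pseudo-disks and Theorem~\ref{thm:KU} applies. Otherwise $\F$ has a frame by Lemma~\ref{lem:frame}, and Lemma~\ref{lem:reduction} gives the hardness.
\hfill$\Box$

\medskip
\noindent
\textbf{Proof of Theorem~\ref{thm:seven}:} Choose rational points $z_0,\ldots,z_6$ in the relative interiors of seven sides of $K$, in cyclic order, and a rational point $o$ in the interior of their convex hull. Define heights on the seven rays as in the proof of Lemma~\ref{lem:reduction}. The sides of $K$ can be translated independently by small amounts without changing the set of normals. So we can use the boxes of Lemma~\ref{lem:boxes} directly. For a box with intervals $[l_s,u_s]$ we put a terminal on each ray $s$ at a height in $[l_s-\frac14,l_s]$, and we translate side $s$ so that it meets this ray at a height in $(u_s,u_s+\frac14)$. Small perturbations of the terminals and of all sides give general position. The last two paragraphs of the proof of Lemma~\ref{lem:reduction}, with Lemma~\ref{lem:boxes} in place of Lemma~\ref{lem:requests}, show that connectors exist if and only if $\mathcal{H}$ is $2$-colorable.
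\hfill$\Box$

\begin{corollary}\label{cor:classes}
 $\NCC(\F)$ is NP-hard with two terminals per region if $\F$ consists of
 \begin{enumerate}[label=\textbf{\alph*)}]
  \item two non-homothetic shapes that are not both polygons,
  \item the images under all rational rotation matrices of a shape that is not a disk, or
  \item the images under all maps $(x,y)\mapsto(\alpha x,\beta y)$, with rational $\alpha,\beta>0$, of a shape that is not an axis-aligned rectangle.
 \end{enumerate}
\end{corollary}
\begin{proof}
 In each case $N(\F)$ is infinite. For c) this holds because the shape has a normal that is not axis-parallel. It remains to find two non-homothetic members in b) and c). In b) there are two, since otherwise the shape would be invariant under a dense set of rotations about its centroid, and hence a disk. In c) the bounding boxes of the members have different aspect ratios.
\end{proof}

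Part c) includes axis-aligned ellipses and isosceles triangles with horizontal bases.

\section{Conclusions}

For families of convex shapes with infinitely many normals, the pseudo-disk theorem of~\cite{KU} accounts for every tractable case, unless $\mathrm{P}=\mathrm{NP}$. Even in that case the connectors may be too complicated to be written down as polylines in polynomial time.

Several questions remain open. For the family of all polygons with a prescribed set of normals, we do not know the complexity when there are five or six normals. The core of this question is whether Lemma~\ref{lem:boxes} holds with fewer than seven legs. Smaller families of polygons, such as two fixed triangles, are not classified either, although Case~1 of Lemma~\ref{lem:frame} shows hardness whenever the normal cone of some corner has seven normals of the family in its interior. For tubes, Theorem~\ref{thm:tubes} rules out the approach proposed in~\cite{SSV}, but solvability might still be decidable in polynomial time. Finally, the disks in Theorem~\ref{thm:disks} have different radii, and we do not know whether polynomially many bends suffice for unit disks or for axis-aligned rectangles.

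\end{document}
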